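\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Te}{\mathbb{T}^{\varepsilon}}
\newcommand{\De}{\nabla^{\varepsilon}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\title{A short proof of the hydrodynamic limit\\ for degenerate convex $\nabla\varphi$-interface models}
\author{Claude}
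\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dario's quantitative hydrodynamic limit~\cite{D24} for the $\nabla\varphi$-interface model with a convex potential of polynomial growth whose Hessian may vanish on a bounded set. The degeneracy is treated at equilibrium, by shifting the height of a single vertex. The dynamics are then handled by a localized energy estimate which needs no ellipticity. No heat kernel, moderated environment or multiscale argument is used. The proof also improves the result: the squared $L^2$ error is at most of order $\ep^\theta$ for every $\theta<1/3$, with exponential tails.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a dimension $d\geq2$ and a convex potential $V\in C^2(\R^d)$. We suppose that, for some $r>2$, $R_0\geq1$ and $c_-,c_+\in(0,\infty)$,
\begin{equation}\label{A}
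c_-|p|^{r-2}I_d\leq D^2V(p)\leq c_+|p|^{r-2}I_d\qquad\text{whenever }|p|\geq R_0. \tag{A}
\end{equation}
Inside the ball of radius $R_0$, the potential may be flat.

Let $\T:=\R^d/\Z^d$ and, for $\ep^{-1}\in\{2,3,\dots\}$, let $\Te:=\ep\Z^d/\Z^d$. The Langevin dynamic of the $\nabla\varphi$-model, in the diffusive scaling and started from $f\in C^\infty(\T)$, is the solution of
\begin{equation}\label{SDE}
du^\ep=\De\cdot DV(\De u^\ep)\,dt+\sqrt2\,dB_t\quad\text{in }(0,\infty)\times\Te,\qquad u^\ep(0,\cdot)=f.
\end{equation}
Here $\De$ is the discrete gradient and $(B_t(x))_{x\in\Te}$ are independent standard Brownian motions. Its behaviour as $\ep\to0$ is described by the surface tension, whose finite-volume version is
\begin{equation}\label{defsigma}
\bar\sigma_\ep(p):=-\ep^d\ln\frac{Z_p}{Z_0},\qquad Z_p:=\int_\Omega e^{-H_p(\varphi)}\,d\varphi,\qquad H_p(\varphi):=\sum_{x\in\Te}V(p+\De\varphi(x)),
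\end{equation}
where $\Omega$ is the space of functions $\varphi:\Te\to\R$ with zero sum. We prove the following form of~\cite[Theorem~1.1]{D24}.

\begin{theorem}[Quantitative hydrodynamic limit]\label{main}
Under Assumption~\eqref{A}, the functions $\bar\sigma_\ep$ converge in $C^1_{\mathrm{loc}}(\R^d)$ to a convex function $\bar\sigma\in C^{1,1}_{\mathrm{loc}}(\R^d)$, and there are constants $\lambda_\pm:=\lambda_\pm(d,V)\in(0,\infty)$ such that
\begin{equation}\label{hess}
\lambda_-(1+|p|^{r-2})I_d\leq D^2\bar\sigma(p)\leq\lambda_+(1+|p|^{r-2})I_d\qquad\text{for almost every }p\in\R^d.
\end{equation}
Given $f\in C^\infty(\T)$, let $\bar u$ be the solution of
\begin{equation}\label{PDE}
\partial_t\bar u=\nabla\cdot D\bar\sigma(\nabla\bar u)\quad\text{in }(0,\infty)\times\T,\qquad\bar u(0,\cdot)=f.
\end{equation}
Then for every $\theta\in(0,1/3)$ there is $C:=C(d,V,f,\theta)<\infty$ such that, for all $\ep$ and all $s\geq1$,
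\begin{equation}\label{rate}
\mathbb P\left[\int_0^1\ep^d\sum_{x\in\Te}|u^\ep(t,x)-\bar u(t,x)|^2\,dt\geq Cs\,\ep^\theta\right]\leq e^{-s}.
\end{equation}
\end{theorem}

\begin{remark}
We compare this statement with the one of~\cite{D24}.
\begin{itemize}
\item There, $\theta$ is of order $1/(100dr)$ and the right-hand side of~\eqref{rate} is $\exp(-c(\ln s)^{r/(r-2)})$. Since $s\geq c(\ln s)^{r/(r-2)}$ for $s\geq1$, that estimate follows from~\eqref{rate}. We do not expect the exponent $1/3$ to be optimal.
\item The statement of~\cite[Theorem~1.1]{D24} displays the power $r-1$ in~\eqref{hess}. This is a misprint: the power proved in~\cite[Proposition~5.4]{D24} is $r-2$. The printed version can still be deduced, with a function which is no longer the surface tension. Indeed, by Lemma~\ref{reg}, adding $\max(|p|-\|\nabla f\|_{L^\infty},0)^{r+1}$ to $\bar\sigma$ does not change $\bar u$.
\item As the Hessian is unbounded, the $C^{1,1}$ regularity is local in both statements.
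\end{itemize}
\end{remark}

\subsection{Related works}

For uniformly convex potentials, the hydrodynamic limit is due to Funaki and Spohn~\cite{FS}, from whom we take the coupling of dynamics through their Brownian motions. Cardaliaguet, Dirr and Souganidis~\cite{CDS} treated a continuum version as a homogenization problem, and Armstrong and Dario~\cite{AD} obtained a rate on the lattice by a two-scale expansion.

Fluctuation bounds for degenerate convex potentials were proved by Magazinov and Peled~\cite{MP} and by Dario~\cite{D23}. The latter article obtains, for potentials attached to edges, a variance bound of the same order as the one in Section~\ref{secsub}. Both~\cite{D23} and~\cite{D24} rest on the moderated environment of Mourrat and Otto~\cite{MO} and Biskup and Rodriguez~\cite{BR}. We refer to~\cite{BCS} for recent results on nonconvex potentials.

Three ideas are borrowed from~\cite{AD,D24}: the use of stationary dynamics as correctors, the partition of unity with locally averaged slopes, and the comparison of two tori in Proposition~\ref{conv}. The way we localize the monotonicity of $DV$ is a quantitative version of Tartar's method of oscillating test functions~\cite{T}.

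The variance formula of Proposition~\ref{varformula} is classical. It is the variational form of the Helffer--Sj\"ostrand representation~\cite{HS,NS}, and the proof we include follows the $L^2$ method as presented in~\cite{CFM}. The resulting formula for the Hessian of a free energy is known as well, see~\cite{BBN} and, for the surface tension,~\cite{GOS,AW}. The idea of keeping the second derivatives in Bochner's identity, and using them one coordinate at a time, appears in~\cite{L,BC}. What we add is the inequality of Proposition~\ref{moderation} and the energy estimate of Section~\ref{sechydro}.

\subsection{Sketch of proof}

\subsubsection{Moderation at equilibrium}
Variances under the Gibbs measure, and the Hessian of $\bar\sigma_\ep$, are expressed through a quadratic form with two parts. The first is a Dirichlet energy on the lattice, with the degenerate coefficients $D^2V(p+\De\varphi)$. The second measures how the test function depends on the interface $\varphi$. If the coefficient at $x$ is degenerate, then raising the interface at $x$ by $2R_0\ep$ makes it elliptic, and the second part pays for the resulting change of the test function. The change of measure is harmless because its logarithm grows like $|\De\varphi|^{r-1}$, whereas $|\De\varphi|^r$ has an exponential moment. This gives~\eqref{hess} and shows that the correctors have size $\ep$, up to a logarithm.

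\subsubsection{Gluing the energies}
A two-scale expansion glues the correctors $\varphi_z$ into one function $\bar u+\sum_z\chi_z\varphi_z$. One then has to compare the gradients of neighbouring correctors and to solve a degenerate linear equation. We glue the energies instead, and differentiate
\[
\sum_z\ep^d\sum_{x\in\Te}\chi_z\,(u^\ep-\bar u-\varphi_z)^2
\]
in time. Each term contains a single corrector, and the noise cancels in it. The main contribution has a sign by convexity, and the largest errors vanish because $\sum_z\chi_z=1$. The other errors are products of a small quantity and a bounded one, so nothing has to be absorbed by an ellipticity bound. This controls the expectation of the error, and Gaussian concentration gives its tail.

\subsection{Convention for constants}
The letters $c,C$ denote positive constants which may change at each occurrence and never depend on $\ep$. They depend on $d$ and $V$, on a bound $M$ for the slope where one is specified, and on $f$ in Section~\ref{sechydro}.

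\section{Preliminary results and notation}

\subsection{Notation}
We write $|p|_+:=1+|p|$ and
\[
\delta=\delta_\ep:=\ep\,(1+|\ln\ep|)^{1/2}\in[\ep,1].
\]
For a function $v$ and a vector field $F$ on $\Te$ or $\ep\Z^d$, we set
\[
T_iv:=v(\cdot+\ep e_i),\qquad\De_iv:=\frac{T_iv-v}{\ep},\qquad\De\cdot F:=\sum_{i=1}^d\frac{F_i-T_i^{-1}F_i}{\ep},\qquad\Delta^\ep:=\De\cdot\De.
\]
We use the scalar product $(v,w):=\sum_xv(x)\cdot w(x)$ and the normalized sum $\av v:=\ep^d\sum_xv(x)$. We have $(\De\cdot F,v)=-(F,\De v)$ and $\De_i(\chi v)=\chi\De_iv+(T_iv)\De_i\chi$. Consequently, if $\chi$ is finitely supported in space and $\partial_tv=\De\cdot F$ on its support, then
\begin{equation}\label{energy}
\frac12\frac d{dt}\av{\chi v^2}=\frac12\av{v^2\,\partial_t\chi}-\av{\chi\,\De v\cdot F}-\sum_{i=1}^d\av{(T_iv)(\De_i\chi)F_i}.
\end{equation}

\subsection{The potential $V$}
Assumption~\eqref{A} gives $|DV(a)|\leq C|a|_+^{r-1}$ and $0\leq D^2V(a)\leq C|a|_+^{r-2}I_d$. We need two forms of monotonicity.

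\begin{lemma}
For all $a,b,\zeta\in\R^d$,
\begin{align}
(DV(a)-DV(b))\cdot(a-b)&\geq c|a-b|^r-C,\label{V1}\\
(DV(a)-DV(b))\cdot(a-b-\zeta)&\geq-C(|b|_++|\zeta|)^{r-2}|\zeta|^2.\label{V2}
\end{align}
\end{lemma}

\begin{proof}
The left-hand side of~\eqref{V1} is nonnegative, so we may assume $|a-b|\geq4R_0$. At least half of the segment $[a,b]$ lies outside the centered ball of radius $|a-b|/4$, and there $D^2V\geq c|a-b|^{r-2}I_d$. This proves~\eqref{V1}.

By convexity, $DV(a)\cdot(a-b-\zeta)\geq V(a)-V(b+\zeta)$ and $-DV(b)\cdot(a-b)\geq V(b)-V(a)$. The left-hand side of~\eqref{V2} is thus at least $V(b)+DV(b)\cdot\zeta-V(b+\zeta)$, and Taylor's formula concludes.
\end{proof}

\subsection{Gibbs measure and Langevin dynamics}\label{secdyn}
The Gibbs measure of slope $p$ is $\mu_p:=Z_p^{-1}e^{-H_p}d\varphi$ on $\Omega$, with expectation $\E_p$ and variance $\Var_p$. It is log-concave and invariant under the translations of $\Te$, so that $\E_p[\varphi(x)]=0$ for every $x$. We abbreviate
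\[
\eta(x):=p+\De\varphi(x),\qquad\A(x):=D^2V(\eta(x)).
\]
Differentiating~\eqref{defsigma} under the integral sign gives, for $x\in\Te$ and $\xi\in\R^d$ (seen as a constant vector field),
\begin{equation}\label{dsigma}
D\bar\sigma_\ep(p)=\E_p[DV(\eta(x))],\qquad\xi\cdot D^2\bar\sigma_\ep(p)\xi=\ep^d\Big(\E_p[(\xi,\A\xi)]-\Var_p[(\xi,DV(\eta))]\Big).
\end{equation}

The \emph{corrector} $\varphi_p$ is the solution of
\begin{equation}\label{corr}
d\varphi_p=\De\cdot DV(p+\De\varphi_p)\,dt+\sqrt2\,dB_t\quad\text{in }(0,\infty)\times\Te,
\end{equation}
where $\varphi_p(0,\cdot)$ has law $\mu_p$ and is independent of $B$.

The drift $b$ in~\eqref{SDE} or~\eqref{corr} is minus the gradient of a convex $C^2$ function. The solution minus $\sqrt2B$ satisfies the ordinary differential equation $\dot y=b(y+\sqrt2B)$, and $(\dot y,y)\leq(b(\sqrt2B),y)$ by monotonicity. Both equations therefore have a unique global solution for every continuous path $B$. The spatial mean of $\varphi_p(t,\cdot)$ is $\sqrt2\av{B_t}$. Its projection on $\Omega$ is the nonexplosive gradient diffusion associated with $H_p$, and so has law $\mu_p$ at all times.

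\subsection{Classical results}
Besides textbook analysis, we use the following four results.
\begin{itemize}
\item \emph{Pr\'ekopa's theorem}~\cite{P}. Integrating a log-concave function over some of its variables gives a log-concave function of the others.
\item \emph{Borell's lemma}~\cite{B74}. For $q\geq2$, a linear form $\ell$ and a log-concave probability measure $\mu$, we have $\|\ell\|_{L^q(\mu)}\leq C_q\|\ell\|_{L^2(\mu)}$, where $C_q$ depends only on $q$.
\item \emph{Gaussian concentration}~\cite{B75,Lbook}. Let $Y$ be a measurable function of a standard Brownian motion $(B_t)_{t\leq1}$ in $\R^n$. Assume that $|Y(B+h)-Y(B)|\leq K\|\dot h\|_{L^2((0,1);\R^n)}$ for all $h\in H^1$ with $h(0)=0$. Then $\mathbb P[Y\geq\E[Y]+a]\leq e^{-a^2/(2K^2)}$ for $a\geq0$.
\item \emph{Monotone parabolic equations}~\cite[Chapter~2]{Lions}. Let $\mathbf a:\R^d\to\R^d$ be continuous and monotone, with $|\mathbf a(p)|\leq C|p|_+^{r-1}$ and $\mathbf a(p)\cdot p\geq c|p|^r-C$. For each initial condition in $L^2(\T)$, the equation $\partial_tv=\nabla\cdot\mathbf a(\nabla v)$ has a unique weak solution in $C([0,\infty);L^2(\T))\cap L^r_{\mathrm{loc}}([0,\infty);W^{1,r}(\T))$. Once~\eqref{hess} is known, this defines $\bar u$.
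\end{itemize}

\section{Moderation at equilibrium}

Throughout this section, the constants are uniform in the slope $p\in\R^d$.

\subsection{Stochastic integrability for the gradient of the interface}
The next estimate is~\cite[Proposition~3.1]{D24}. We derive it directly from Pr\'ekopa's theorem.

\begin{proposition}\label{tails}
For every $x\in\Te$, we have $\E_p[\exp(c|\De\varphi(x)|^r)]\leq C$.
\end{proposition}

\begin{proof}
The affine map $\varphi\mapsto\eta(x)$ is onto $\R^d$, and $H_p-V(\eta(x))$ is convex. By Pr\'ekopa's theorem, $\eta(x)$ has a density $\rho=e^{-V-W}$ with $W:\R^d\to\R$ convex. Let $m$ be a minimizer of $V+W$ and let $z\in\R^d$. The right derivative of $s\mapsto(V+W)(m+sz)$ is nonnegative at $s=0$. By the convexity of $W$ and~\eqref{V1}, its value at $s\in[\frac12,1]$ is at least
\[
(DV(m+sz)-DV(m))\cdot z\geq c|z|^r-C.
\]
Integrating in $s$ gives $e^{c|z|^r}\rho(m+z)\leq C\rho(m+z/2)$. Integrating in $z$ then gives $\E_p[\exp(c|\eta(x)-m|^r)]\leq C$. Since $\E_p[\eta(x)]=p$, this implies $|m-p|\leq C$, and the result follows.
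\end{proof}

\subsection{A formula for the variance}
For $g:\Omega\to\R$, let $\partial_xg$ be the derivative of $g$ in the direction $\indc_{\{x\}}-\ep^d\in\Omega$. Then $\partial g:=(\partial_xg)_{x\in\Te}$ is the gradient of $g$ in the Euclidean space $\Omega$, and $|\partial^2g|^2:=\sum_{x,y}(\partial_x\partial_yg)^2$ is the squared norm of its Hessian. As $\partial g$ is a function on $\Te$, it has a discrete gradient $\De\partial g$. For $g\in C_c^\infty(\Omega)$ and a deterministic field $a:\Te\to\R^d$, we define
\[
\mathcal D(a,g):=\E_p\Big[|\partial^2g|^2+\big(a-\De\partial g,\,\A(a-\De\partial g)\big)\Big]\geq0.
\]

\begin{proposition}[Variational Helffer--Sj\"ostrand formula]\label{varformula}
For every $F\in C^1(\Omega)\cap L^2(\mu_p)$,
\begin{equation}\label{var}
\Var_p[F]=\sup_{g\in C_c^\infty(\Omega)}\Big\{2\,\E_p[(\partial F,\partial g)]-\mathcal D(0,g)\Big\}.
\end{equation}
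In particular, for every $a:\Te\to\R^d$,
\begin{equation}\label{varflux}
\Var_p[(a,DV(\eta))]=\E_p[(a,\A a)]-\inf_{g\in C_c^\infty(\Omega)}\mathcal D(a,g).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal Lg:=-\sum_x\partial_x^2g+(\partial H_p,\partial g)$. An integration by parts gives $\E_p[F\mathcal Lg]=\E_p[(\partial F,\partial g)]$. We have $\partial\mathcal Lg=\mathcal L\partial g+(\partial^2H_p)\partial g$ and $(w,(\partial^2H_p)w)=(\De w,\A\De w)$, so that
\[
\E_p[(\mathcal Lg)^2]=\E_p[(\partial\mathcal Lg,\partial g)]=\mathcal D(0,g).
\]
The variance of $F$ is the supremum of $2\E_p[FY]-\E_p[Y^2]$ over centered $Y\in L^2(\mu_p)$. To prove~\eqref{var}, it remains to check that the functions $\mathcal Lg$ are dense among these $Y$.

Let $h\in L^2(\mu_p)$ be orthogonal to all of them. Then $k:=he^{-H_p}\in L^2_{\mathrm{loc}}(\Omega)$ solves $\Delta k=-\mathrm{div}(k\,\partial H_p)\in H^{-1}_{\mathrm{loc}}(\Omega)$. Hence $k$ and $h$ belong to $H^1_{\mathrm{loc}}(\Omega)$, and $\E_p[(\partial h,\partial g)]=0$ for every compactly supported $g\in H^1(\Omega)$. Choosing $g=\vartheta^2h$ with $\vartheta\in C_c^\infty(\Omega)$ yields $\E_p[|\partial(\vartheta h)|^2]=\E_p[h^2|\partial\vartheta|^2]$. We take $\vartheta=1$ on the ball of radius $n$ with $|\partial\vartheta|\leq1/n$, let $n\to\infty$, and find that $h$ is constant. This proves~\eqref{var}.

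For $F=(a,DV(\eta))$, we have $(\partial F,\partial g)=(a,\A\De\partial g)$, and~\eqref{varflux} follows by completing the square.
\end{proof}

\subsection{Shifting one height}
The following inequality replaces the moderated environment of~\cite{D24}.

\begin{proposition}[Moderation at equilibrium]\label{moderation}
For every $a:\Te\to\R^d$ and every $g\in C_c^\infty(\Omega)$,
\[
\mathcal D(a,g)\geq c\,|p|_+^{r-2}\sum_{x\in\Te}\big|a(x)-\E_p[\De\partial g(x)]\big|^2.
\]
\end{proposition}

\begin{proof}
We will show that, for every vertex $x$ and every smooth $G:\Omega\to\R^d$ which is bounded together with its derivatives,
\begin{equation}\label{local}
|p|_+^{r-2}\,\E_p[|G|]^2\leq C\,\E_p\big[G\cdot\A(x)G+\ep^2|\partial_xG|^2\big].
\end{equation}
The proposition follows by taking $G=a(x)-\De\partial g(x)$ and summing over $x$, because
\[
\sum_x\ep^2\big|\partial_x\big(\De\partial g(x)\big)\big|^2=\sum_x\sum_{i=1}^d(\partial_x\partial_{x+\ep e_i}g-\partial_x^2g)^2\leq2d\,|\partial^2g|^2.
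\]
To prove~\eqref{local}, we split the expectation according to the event $\mathcal B:=\{|\eta(x)|<R_0\}$.

\medskip
\textit{Step 1. The elliptic region.} Outside $\mathcal B$, we have $\A(x)\geq c|\eta(x)|_+^{r-2}I_d$. Since $|p|_+\leq|\eta(x)|_+|\De\varphi(x)|_+$, the Cauchy--Schwarz inequality and Proposition~\ref{tails} give
\[
|p|_+^{r-2}\,\E_p[|G|\indc_{\mathcal B^c}]^2\leq C\,\E_p\big[|\De\varphi(x)|_+^{r-2}\big]\,\E_p[G\cdot\A(x)G]\leq C\,\E_p[G\cdot\A(x)G].
\]

\textit{Step 2. The cost of a shift.} For $s\in[0,2R_0]$, let $\tau_s\varphi:=\varphi+s\ep(\indc_{\{x\}}-\ep^d)$. We claim that, for every measurable $Y\geq0$,
\begin{equation}\label{shift}
|p|_+^{r-2}\,\E_p[\indc_{\mathcal B}\,Y\circ\tau_s]^2\leq C\,\E_p[Y^2].
\end{equation}
As $\tau_s$ preserves the Lebesgue measure, $\E_p[(Y\circ\tau_s)^2e^{H_p-H_p\circ\tau_s}]=\E_p[Y^2]$. By the Cauchy--Schwarz inequality,
\[
\E_p[\indc_{\mathcal B}\,Y\circ\tau_s]^2\leq\E_p[Y^2]\;\E_p\big[\indc_{\mathcal B}\,e^{H_p\circ\tau_s-H_p}\big].
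\]
The shift changes $\eta(y)$ by a bounded amount, and only for $y\in\{x,x-\ep e_1,\dots,x-\ep e_d\}$. Let $K$ be the maximum of $|\De\varphi(y)|_+$ over these vertices. On $\mathcal B$, we have $|p|_+\leq CK$, and hence $H_p\circ\tau_s-H_p\leq CK^{r-1}$. By Proposition~\ref{tails},
\[
|p|_+^{r-2}\,\E_p\big[\indc_{\mathcal B}\,e^{H_p\circ\tau_s-H_p}\big]\leq C\,\E_p\big[K^{r-2}e^{CK^{r-1}}\big]\leq C,
\]
which proves~\eqref{shift}.

\medskip
\textit{Step 3. The degenerate region.} We have $\eta(x)\circ\tau_s=\eta(x)-s(1,\dots,1)$. Thus $\tau_{2R_0}$ maps $\mathcal B$ into its complement, where $\A(x)\geq c_-I_d$. On $\mathcal B$, the fundamental theorem of calculus gives
\[
|G|\leq C\,(G\cdot\A(x)G)^{1/2}\circ\tau_{2R_0}+\int_0^{2R_0}\ep\,|\partial_xG|\circ\tau_s\,ds.
\]
Applying~\eqref{shift} to each term bounds $|p|_+^{r-2}\E_p[|G|\indc_{\mathcal B}]^2$ by the right-hand side of~\eqref{local}.
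\end{proof}

\section{Sublinearity of the Langevin dynamic and of its flux}\label{secsub}

The flux of the corrector, which is centered by~\eqref{dsigma}, and its potential are
\[
j_p:=DV(p+\De\varphi_p)-D\bar\sigma_\ep(p),\qquad h_{p,i}:=(1-\Delta^\ep)^{-1}j_{p,i}\quad(1\leq i\leq d).
\]
By Proposition~\ref{tails}, each moment of $\De\varphi_p(t,x)$ and of $j_p(t,x)$ is bounded, uniformly in $\ep,t,x$ and locally uniformly in $p$. We use this below without further mention.

\begin{proposition}[Sublinearity]\label{sublin}
For $M<\infty$, there is $C:=C(d,V,M)<\infty$ such that, for all $|p|\leq M$, $(t,x)\in[0,1]\times\Te$ and $1\leq i\leq d$,
\[
\E[|\varphi_p(t,x)|^r]^{1/r}\leq C\delta\qquad\text{and}\qquad\E\big[|h_{p,i}(t,x)|^2+|\De h_{p,i}(t,x)|^2\big]^{1/2}\leq C\delta.
\]
\end{proposition}

\begin{proof}
\textit{Step 1. Variance bounds.} For every $a:\Te\to\R^d$, we have
\begin{equation}\label{white}
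\Var_p[(a,\De\varphi)]+\Var_p[(a,DV(\eta))]\leq C\,(a,a).
\end{equation}
Indeed, the second variance is at most $\E_p[(a,\A a)]\leq C(a,a)$ by~\eqref{varflux}. For the first, we use~\eqref{var} and set $m:=\E_p[\De\partial g]$. By Proposition~\ref{moderation}, the expression in the supremum is at most $2(a,m)-c(m,m)\leq C(a,a)$.

\medskip
\textit{Step 2. Summing over the frequencies.} Let $(\psi_k)$ be a real eigenbasis of $-\Delta^\ep$, orthonormal for $(\cdot,\cdot)$ and indexed by $k\in\Z^d\cap(-\frac1{2\ep},\frac1{2\ep}]^d$. The eigenvalues are $\nu_k=4\ep^{-2}\sum_i\sin^2(\pi\ep k_i)\geq16|k|^2$. Since $d\geq2$,
\[
\ep^d\sum_k\frac1{1+\nu_k}\leq C\delta^2.
\]
For $k\neq0$, we have $(\psi_k,\varphi)=\nu_k^{-1}(\De\psi_k,\De\varphi)$. Under $\mu_p$, this variable is centered, and its variance is at most $C/\nu_k$ by~\eqref{white}. Translation invariance and Parseval's identity give
\[
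\E_p[\varphi(x)^2]=\ep^d\sum_{k\neq0}\E_p[(\psi_k,\varphi)^2]\leq C\delta^2.
\]
Borell's lemma upgrades this to the moment of order $r$. The spatial mean of $\varphi_p(t,\cdot)$ is a centered Gaussian variable of variance $2t\ep^d\leq2\delta^2$, so the first estimate follows. In the same way, by~\eqref{white},
\[
\E\big[|h_{p,i}(t,x)|^2+|\De h_{p,i}(t,x)|^2\big]=\ep^d\sum_k\frac{\E[(\psi_k,j_{p,i}(t,\cdot))^2]}{1+\nu_k}\leq C\delta^2.\qedhere
\]
\end{proof}

\section{Strict convexity of the surface tension}

\begin{proposition}[Strict convexity in finite volume]\label{convex}
For all $p\in\R^d$, we have
\[
c\,|p|_+^{r-2}I_d\leq D^2\bar\sigma_\ep(p)\leq C\,|p|_+^{r-2}I_d.
\]
\end{proposition}

\begin{proposition}[Convergence of the finite-volume surface tension]\label{conv}
The functions $\bar\sigma_\ep$ converge in $C^1_{\mathrm{loc}}(\R^d)$ to a limit $\bar\sigma$. For $M<\infty$, there is $C:=C(d,V,M)<\infty$ such that
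\[
\sup_{|p|\leq M}|D\bar\sigma_\ep(p)-D\bar\sigma(p)|\leq C\delta^{1/2}.
\]
\end{proposition}

These two propositions imply the first part of Theorem~\ref{main}. Indeed, the Hessians $D^2\bar\sigma_\ep$ are locally uniformly bounded, so they converge weakly-$*$ in $L^\infty_{\mathrm{loc}}$ to $D^2\bar\sigma$, and both inequalities pass to the limit.

\begin{proof}[Proof of Proposition~\ref{convex}]
By~\eqref{dsigma} and~\eqref{varflux},
\[
\xi\cdot D^2\bar\sigma_\ep(p)\xi=\ep^d\inf_g\mathcal D(\xi,g).
\]
The choice $g=0$ and Proposition~\ref{tails} give the upper bound. The lower bound follows from Proposition~\ref{moderation} and Jensen's inequality, since $\sum_x\De\partial g(x)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conv}]
It is enough to show that, for $|p|\leq M$ and any mesh size $\ep'\in[\ep/2,\ep]$,
\begin{equation}\label{cauchy}
|D\bar\sigma_\ep(p)-D\bar\sigma_{\ep'}(p)|\leq C\delta_\ep^{1/2}.
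\end{equation}
Indeed, $\sum_{n\geq0}\delta_{2^{-n}\ep}^{1/2}\leq C\delta_\ep^{1/2}$, so~\eqref{cauchy} then extends to all $\ep'\leq\ep$, and we have $\bar\sigma_\ep(0)=0$.

\medskip
\textit{Step 1. Coupling two tori.} Let $\ell:=\ep/\ep'\in[1,2]$, let $\widetilde\varphi_p$ be the corrector on $\T^{\ep'}$, and set $\varphi'(t,x):=\ell\,\widetilde\varphi_p(t/\ell^2,x/\ell)$. The functions $\varphi_p$ and $\varphi'$ both solve an equation of the form~\eqref{corr} on $\ep\Z^d$, with periods $1$ and $\ell$ respectively. We couple them so that their Brownian motions coincide at the vertices of $[0,1)^d$. Then $\partial_tv=\De\cdot F$ at these vertices, where
\[
v:=\varphi_p-\varphi',\qquad F:=DV(p+\De\varphi_p)-DV(p+\De\varphi').
\]
At every point of $[0,1]\times\ep\Z^d$, Proposition~\ref{sublin} and~\eqref{dsigma} give
\[
\E[v^2]\leq C\delta^2,\qquad\E[|F|^2]\leq C,\qquad\E[F]=D\bar\sigma_\ep(p)-D\bar\sigma_{\ep'}(p).
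\]

\textit{Step 2. The energy estimate.} Fix a nonnegative $\chi\in C_c^\infty((0,1)^d)$ equal to $1$ on $[\frac14,\frac34]^d$, so that $\av\chi\geq c$. We integrate~\eqref{energy} over $t\in[0,1]$ and apply the Cauchy--Schwarz inequality to get
\[
\int_0^1\av{\chi\,\E[\De v\cdot F]}dt\leq C\delta^2+C\delta\leq C\delta.
\]
For a deterministic $\zeta$ with $|\zeta|\leq1$, the inequality~\eqref{V2} gives $\E[\De v\cdot F]\geq\zeta\cdot\E[F]-C|\zeta|^2$. Hence
\[
\zeta\cdot\big(D\bar\sigma_\ep(p)-D\bar\sigma_{\ep'}(p)\big)\leq C(\delta+|\zeta|^2).
\]
Taking the supremum over $|\zeta|=\delta^{1/2}$ proves~\eqref{cauchy}.
\end{proof}

\section{Quantitative hydrodynamic limit}\label{sechydro}

We fix $f\in C^\infty(\T)$, set $M:=\|\nabla f\|_{L^\infty(\T)}$, and denote the error by
\[
X:=\int_0^1\av{|u^\ep-\bar u|^2}dt.
\]
All the correctors are driven by the same Brownian motions as $u^\ep$.

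\subsection{A priori estimates}
We apply~\eqref{energy} with $\chi=1$ to $u^\ep-\varphi_0$, where $\varphi_0$ is the corrector of slope $0$. By~\eqref{V1},
\[
\frac d{dt}\av{|u^\ep-\varphi_0|^2}\leq C-c\av{|\De u^\ep-\De\varphi_0|^r}.
\]
Integrating in time and using the moment bounds on $\varphi_0$ and $\De\varphi_0$, we obtain
\begin{equation}\label{apriori}
\E\int_0^1\av{|u^\ep|^2+|\De u^\ep|^r}dt\leq C.
\end{equation}

\begin{lemma}[Regularity for the homogenized equation]\label{reg}
We have $|\bar u|\leq\|f\|_{L^\infty}$, $|\nabla\bar u|\leq M$ and $\|\nabla\bar u\|_{H^1((0,1)\times\T)}\leq C$.
\end{lemma}

\begin{proof}
Let $w$ be the difference of two solutions of the equation in~\eqref{PDE}. Testing with $\max(w-k,0)$, for $k\in\R$, shows that $\sup w(t,\cdot)\leq\sup w(0,\cdot)$. Comparing $\bar u$ with the zero solution and with its spatial translates gives the first two bounds. Testing with $w$ and using~\eqref{hess} gives
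\begin{equation}\label{contraction}
2\lambda_-\int_0^1\|\nabla w(t,\cdot)\|_{L^2}^2\,dt\leq\|w(0,\cdot)\|_{L^2}^2.
\end{equation}
The field $D\bar\sigma(\nabla f)$ is Lipschitz, so the monotonicity of $D\bar\sigma$ and an integration by parts yield
\[
\frac12\frac d{dt}\|\bar u-f\|_{L^2}^2\leq-\int_\T D\bar\sigma(\nabla f)\cdot\nabla(\bar u-f)\leq C\|\bar u-f\|_{L^2}.
\]
Hence $\|\bar u(s,\cdot)-f\|_{L^2}\leq Cs$. For $w=\bar u(\cdot+s,\cdot+y)-\bar u$ with $s\geq0$ and $y\in\R^d$, the right-hand side of~\eqref{contraction} is therefore at most $C(s+|y|)^2$. This bounds the space-time difference quotients of $\nabla\bar u$ in $L^2$.
\end{proof}

\subsection{Discretization and partition of unity}
Averaging $\bar u$ against a hat function turns~\eqref{PDE} into an exact discrete conservation law. Consider the probability densities on $\R^d$
\[
\Lambda(y):=\prod_{k=1}^d\max(1-|y_k|,0),\qquad\Lambda_i(y):=\indc_{(0,1)}(y_i)\prod_{k\neq i}\max(1-|y_k|,0),
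\]
which satisfy $\partial\Lambda/\partial y_i=\Lambda_i(\cdot+e_i)-\Lambda_i$. For $x\in\Te$, set
\[
U(t,x):=\int\bar u(t,x+\ep y)\Lambda(y)\,dy,\qquad J_i(t,x):=\int e_i\cdot D\bar\sigma(\nabla\bar u(t,x+\ep y))\,\Lambda_i(y)\,dy.
\]
The weak formulation of~\eqref{PDE} and Lemma~\ref{reg} give
\begin{equation}\label{U}
\partial_tU=\De\cdot J,\qquad|U-\bar u|\leq C\ep,\qquad|U|+|\De U|+|J|\leq C.
\end{equation}
Moreover, $\De_iU(t,x)$ is the average of $e_i\cdot\nabla\bar u(t,x+\ep y)$ against the probability density $\int_0^1\Lambda(y-se_i)\,ds$. Since $D\bar\sigma$ is Lipschitz on the ball of radius $M$, Jensen's inequality gives, for $|p|\leq M$,
\begin{equation}\label{jensen}
|\De U(t,x)-p|^2+|J(t,x)-D\bar\sigma(p)|^2\leq C\int_{[-2,2]^d}|\nabla\bar u(t,x+\ep y)-p|^2\,dy.
\end{equation}

We next introduce the mesoscopic scale $\kappa:=1/\lceil\delta^{-1/3}\rceil$, so that $\kappa^3\leq\delta\leq8\kappa^3$. Our goal is the estimate
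\begin{equation}\label{mean}
\E[X]\leq C\kappa.
\end{equation}
Since $\E[X]\leq C$ by~\eqref{apriori} and Lemma~\ref{reg}, we may assume in its proof that $\ep$ is so small that $\ep\leq\kappa\leq1/8$.

Let $z$ range over the grid $\{0,\kappa,\dots,1\}\times(\kappa\Z^d/\Z^d)$. We choose smooth functions $\chi_z\geq0$, supported in $z+[-\kappa,\kappa]^{1+d}$, such that on $[0,1]\times\T$
\begin{equation}\label{partition}
\sum_z\chi_z=1,\qquad\sum_z\big(|\partial_t\chi_z|+|\De\chi_z|+\kappa|\De\De\chi_z|\big)\leq\frac C\kappa.
\end{equation}
Let $p_z$ be the average of $\nabla\bar u$ over the box $Q_z:=(z+[-3\kappa,3\kappa]^{1+d})\cap([0,1]\times\T)$. Then $|p_z|\leq M$. These boxes have bounded overlap, so the Poincar\'e inequality and Lemma~\ref{reg} give $\sum_z\int_{Q_z}|\nabla\bar u-p_z|^2\leq C\kappa^2$. If $\chi_z(t,x)\neq0$, then the points $(t,x+\ep y)$ in~\eqref{jensen} lie in $Q_z$. Using also Proposition~\ref{conv}, we obtain
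\begin{equation}\label{slopes}
\sum_z\int_0^1\av{\chi_z\big(|\De U-p_z|^2+|J-D\bar\sigma_\ep(p_z)|^2\big)}dt\leq C(\kappa^2+\delta)\leq C\kappa^2.
\end{equation}

\subsection{The energy estimate and the proof of Theorem~\ref{main}}
We write $\varphi_z,j_z,h_{z,i}$ for the objects of Section~\ref{secsub} with slope $p_z$, and we set
\[
\eta_z:=p_z+\De\varphi_z,\qquad v:=u^\ep-U,\qquad v_z:=v-\varphi_z,\qquad\mathcal E(t):=\frac12\sum_z\av{\chi_zv_z^2}.
\]
The Brownian motions cancel in $v_z$. By~\eqref{SDE},~\eqref{corr} and~\eqref{U}, and since $D\bar\sigma_\ep(p_z)$ is a constant vector,
\[
\partial_tv_z=\De\cdot F_z,\qquad F_z:=DV(\De u^\ep)-J-j_z.
\]
The identity~\eqref{energy} then gives $\mathcal E'=\mathcal E_1+\mathcal E_2+\mathcal E_3$, where
\[
\mathcal E_1:=\frac12\sum_z\av{v_z^2\,\partial_t\chi_z},\qquad\mathcal E_2:=-\sum_z\av{\chi_z\De v_z\cdot F_z},\qquad\mathcal E_3:=-\sum_{z,i}\av{(T_iv_z)(\De_i\chi_z)F_{z,i}}.
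\]
We will show that $\E\int_0^1\mathcal E_n\,dt\leq C\kappa$ for $n=1,2,3$. Note that, by~\eqref{apriori} and~\eqref{U},
\begin{equation}\label{vbound}
\E\int_0^1\av{v^2+|\De v|^2}dt\leq C.
\end{equation}

\textit{Step 1. The term $\mathcal E_1$.} Since $\sum_z\partial_t\chi_z=0$, we may replace $v_z^2$ by $v_z^2-v^2=\varphi_z^2-2v\varphi_z$. At each point $(t,x)$, Proposition~\ref{sublin} gives $\E|\varphi_z^2-2v\varphi_z|\leq C\delta(1+\E[v^2])$. By~\eqref{partition} and~\eqref{vbound},
\[
\E\int_0^1|\mathcal E_1|\,dt\leq C\delta\kappa^{-1}.
\]

\textit{Step 2. The term $\mathcal E_2$.} We have
\[
\De v_z=\De u^\ep-\eta_z-(\De U-p_z),\qquad F_z=DV(\De u^\ep)-DV(\eta_z)-(J-D\bar\sigma_\ep(p_z)).
\]
We apply~\eqref{V2} with $a=\De u^\ep$, $b=\eta_z$ and the bounded vector $\zeta=\De U-p_z$, and find
\[
-\De v_z\cdot F_z\leq C|\eta_z|_+^{r-2}|\De U-p_z|^2+|\De v_z|\,|J-D\bar\sigma_\ep(p_z)|.
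\]
The functions $U$ and $J$ are deterministic, $\E[|\eta_z|_+^{r-2}]\leq C$ and $\E[|\De v_z|^2]\leq C+2\E[|\De v|^2]$. By~\eqref{slopes},~\eqref{vbound} and the Cauchy--Schwarz inequality,
\[
\E\int_0^1\max(\mathcal E_2,0)\,dt\leq C\kappa^2+C\kappa.
\]

\textit{Step 3. The term $\mathcal E_3$.} The product $(T_iv)(DV(\De u^\ep)-J)_i$ does not depend on $z$, and $\sum_z\De_i\chi_z=0$. Therefore
\begin{equation}\label{E3}
\mathcal E_3=\sum_{z,i}\av{(T_i\varphi_z)(\De_i\chi_z)F_{z,i}}+\sum_{z,i}\av{(T_iv)(\De_i\chi_z)j_{z,i}}.
\end{equation}
For the first sum, we use $|F_z|\leq C|\De u^\ep|_+^{r-1}+|j_z|$. At each point $(t,x)$, H\"older's inequality with exponents $r$ and $r/(r-1)$ and Proposition~\ref{sublin} give
\[
\E\big[|T_i\varphi_z|\,|F_z|\big]\leq C\delta\big(1+\E[|\De u^\ep|^r]\big).
\]
For the second sum, we set $\psi:=(T_iv)\De_i\chi_z$ and use $j_{z,i}=(1-\Delta^\ep)h_{z,i}$ to write
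\[
\av{\psi\,j_{z,i}}=\av{\psi\,h_{z,i}+\De\psi\cdot\De h_{z,i}}.
\]
By the product rule, the Cauchy--Schwarz inequality and Proposition~\ref{sublin}, at each point $(t,x)$,
\[
\E\big|\psi\,h_{z,i}+\De\psi\cdot\De h_{z,i}\big|\leq C\delta\,\big(|\De\chi_z|+|\De\De\chi_z|\big)\;T_i\,\E\big[v^2+|\De v|^2\big]^{1/2}.
\]
We insert these bounds in~\eqref{E3} and sum over $z$ using~\eqref{partition}. We then integrate over $(t,x)$ using~\eqref{apriori} and~\eqref{vbound}. This gives
\[
\E\int_0^1|\mathcal E_3|\,dt\leq C\delta\kappa^{-1}+C\delta\kappa^{-2}.
\]

\textit{Step 4. The expectation of the error.} We have $|v(0,\cdot)|\leq C\ep$, so $\E[\mathcal E(0)]\leq C\delta^2$. As $\delta\leq8\kappa^3$, Steps~1--3 give $\E[\mathcal E(t)]\leq C\kappa$ for all $t\in[0,1]$. By~\eqref{U},
\[
\av{|u^\ep-\bar u|^2}\leq C\ep^2+C\mathcal E+C\sum_z\av{\chi_z\varphi_z^2}.
\]
The last term has expectation at most $C\delta^2$, and~\eqref{mean} follows.

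\medskip
\textit{Step 5. Concentration.} We regard $u^\ep$ and $X$ as functions of the path $B$, as in Section~\ref{secdyn}. Let $h\in H^1((0,1);\R^{\Te})$ satisfy $h(0)=0$, and set $w:=u^\ep(B+h)-u^\ep(B)$. The monotonicity of $DV$ gives $\frac12\frac d{dt}(w,w)\leq\sqrt2\,(w,\dot h)$. Hence $(w,w)^{1/2}\leq\sqrt2\,\|\dot h\|_{L^2}$ on $[0,1]$, and
\[
\big|X^{1/2}(B+h)-X^{1/2}(B)\big|\leq(2\ep^d)^{1/2}\,\|\dot h\|_{L^2}.
\]
By Gaussian concentration, $X^{1/2}<\E[X]^{1/2}+2(s\ep^d)^{1/2}$ with probability at least $1-e^{-s}$. On this event, for $s\geq1$ and $\theta<1/3$, the estimate~\eqref{mean} gives
\[
X<C\delta^{1/3}+8s\ep^d\leq C_\theta\,s\,\ep^\theta.
\]
This is~\eqref{rate}, and Theorem~\ref{main} is proved.\qed

\end{document}
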